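# Sharp existence region for rogue waves and slow scattering of algebraic dark solitons in the massive Thirring model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the massive Thirring model (MTM) on a plane wave with amplitudes $\rho_1,\rho_2$. We prove that this background is nonlinearly stable for the evolution in $t$ if $\rho_1\rho_2<0$ and for the evolution in $x$ if $\rho_1\rho_2>1$. We deduce that rogue waves, taken among all classical solutions and without any ansatz, exist if and only if $0<\rho_1\rho_2\le1$. Those that decay like $(|x|+|t|)^{-1}$ exist if and only if $0<\rho_1\rho_2<1$. On the other backgrounds, we show that each algebraic dark soliton starts a hierarchy of nonsingular rational solutions. Its $N$-th member splits into $\lceil N/2\rceil$ identical algebraic dark solitons at mutual distances of order $|t|^{1/3}$.

## 1. Introduction

### 1.1. The model

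The MTM [1] is the integrable [2] system
$$
iu_\xi+v=|v|^2u,\qquad iv_\eta+u=|u|^2v, \tag{1.1}
$$
where $\xi=(t+x)/2$ and $\eta=(t-x)/2$, so that $\partial_\xi=\partial_t+\partial_x$ and $\partial_\eta=\partial_t-\partial_x$. For nonzero real $\rho_1,\rho_2$ it has the plane-wave solution
$$
(u_0,v_0)=(\rho_1,\rho_2)e^{i\theta_0},\qquad \theta_0=(1-r)\Big(\frac{\rho_2}{\rho_1}\xi+\frac{\rho_1}{\rho_2}\eta\Big),\qquad r:=\rho_1\rho_2 . \tag{1.2}
$$
The Lorentz boost
$$
(u,v)(\xi,\eta)\mapsto(\kappa u,\kappa^{-1}v)(\kappa^{-2}\xi,\kappa^{2}\eta),\qquad \kappa\in\mathbb R\setminus\{0\}, \tag{1.3}
$$
preserves (1.1) and replaces $(\rho_1,\rho_2)$ by $(\kappa\rho_1,\kappa^{-1}\rho_2)$. It does not change $r$.

### 1.2. The problem and background literature

Baronio et al. [3] proposed that rogue waves occur exactly when the background is unstable to arbitrarily long waves. For the MTM, rational rogue waves were found for $0<r<1$ in [4], and at every order in [5]. Dark solitons were constructed in [6, 7].

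Zhao and Pelinovsky [8] showed that (1.2) is spectrally stable for $r<0$ and unstable for $r>0$. The instability is modulational for $0<r<1$, and of side-band or full-band type for $r>1$. They obtained one fundamental rogue wave for $0<r<1$ and, generically, two algebraic dark solitons for $r<0$ or $r>1$. They concluded that rogue waves exist precisely in the modulationally unstable case.

The necessity in this criterion rests on the failure of explicit rational formulas outside $0<r<1$. It leaves room for other localized solutions, especially for $r\ge1$, where unstable modes are present. The authors of [8] also asked whether there are higher-order algebraic dark solitons that describe slow interactions of identical solitons. On the zero background, such solutions were studied in [9], where scattering on the scale $|t|^{1/2}$ was derived under an assumption on the real roots of certain polynomials.

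*Our aim is to determine the existence region of rogue waves among all solutions of (1.1), and to answer the question of [8] on identical algebraic dark solitons.*

### 1.3. Main results

All solutions are of class $C^1$. We measure the deviation from the background by
$$
d(x,t)=\min_{\vartheta\in\mathbb R}\big(|u-\rho_1e^{i\vartheta}|^2+|v-\rho_2e^{i\vartheta}|^2\big)^{1/2}.
$$
A *characteristic rectangle* is a set $D=[\xi_1,\xi_2]\times[\eta_1,\eta_2]$. We put
$$
\|d\|_{\partial D}^2=\int_{\partial D}d^2+\sum_{\text{corners of }D}d^2 .
$$

**Theorem 1.** *Let $\Gamma_s$ be the line $\{t=s\}$ if $r<0$, and the line $\{x=s\}$ if $r>1$. There exist $\delta,C>0$, depending only on $\rho_1,\rho_2$, with the following properties.*

*(a) If a solution on a characteristic rectangle $D$ of any size satisfies $\|d\|_{\partial D}\le\delta$, then*
$$
\sup_{s}\int_{\Gamma_s\cap D}d^2\le C\|d\|^2_{\partial D}. \tag{1.4}
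$$

*(b) If $C^1$ data on $\Gamma_0$ satisfy $\epsilon:=\|(u,v)-(u_0,v_0)\|_{L^2(\Gamma_0)}\le\delta$, then the solution exists on $\mathbb R^2$. For every $s$ and every partition of $\Gamma_s$ into unit intervals $I$,*
$$
\sum_I\min_{\vartheta\in\mathbb R}\|(u,v)-e^{i\vartheta}(u_0,v_0)\|^2_{L^2(I)}\le C\epsilon^2 . \tag{1.5}
$$

Thus the backgrounds with $r>1$, although unstable in time, are nonlinearly stable when a signal is prescribed at $x=0$.

**Definition 1.** A *rogue wave* is a solution on $\mathbb R^2$ that is not a constant multiple of $(u_0,v_0)$ and satisfies
$$
\liminf_{R\to\infty}\frac1R\iint_{R<|x|+|t|<2R}d^2\,dx\,dt=0. \tag{1.6}
$$
It is *fast decaying* if $|u-u_0|+|v-v_0|=\mathcal O((|x|+|t|)^{-1})$ as $|x|+|t|\to\infty$.

Condition (1.6) holds if $d=o((|x|+|t|)^{-1/2})$. By the Cauchy–Schwarz inequality it also holds if $d\in L^4(\mathbb R^2)$. Fast decay is the localization property stated in [8].

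The next theorem is our principal result.

**Theorem 2.** *A rogue wave on the background (1.2) exists if and only if $0<r\le1$. A fast decaying rogue wave exists if and only if $0<r<1$. For $\rho_1=\rho_2=1$, a rogue wave with $d\in L^4(\mathbb R^2)$ is*
$$
u=1-\frac{4-8it}{1+4t^2+4ix},\qquad v=1-\frac{4-8it}{1+4t^2-4ix}. \tag{1.7}
$$

**Remark 1.** The second statement proves the criterion of [8] without assuming rationality. The first shows that the criterion changes if slower decay is allowed. For $r=1$ and $\rho_1\ne\rho_2$, the instability is of side-band type only [8, Example 2], yet a boost of (1.7) is a rogue wave. Formula (1.7) is the limit $r\uparrow1$ of the fundamental rogue wave in [8].

**Remark 2.** The range of $r$ in Theorem 1(a) is optimal, because (1.4) excludes rogue waves. Also, zero in (1.6) cannot be replaced by a finite limit, as the dark solitons show.

For the last result, let $r<0$ or $r>1$. Let $\gamma$ be either of the two real roots of
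$$
(\gamma-1)^2+4r\gamma=0,
$$
and assume that $m:=\rho_1^2+\gamma\rho_2^2\ne0$. This excludes one root, and only when $(\rho_1^2+\rho_2^2)^2=4r^3$. Note that $\gamma\ne0,\pm1$. Put
$$
c=\frac{\rho_1^2-\gamma\rho_2^2}{m},\qquad \beta=\frac{\gamma-1}{(\gamma+1)m},\qquad \alpha=\gamma\beta . \tag{1.8}
$$
The two values of $c$ are the speeds $c_\pm$ of [8]. The corresponding algebraic dark solitons are $(u_0\mathfrak u(x-ct),v_0\mathfrak v(x-ct))$, where
$$
\mathfrak u(y)=\frac{2y+i(\alpha+3\beta)}{2y-i(\alpha-\beta)},\qquad \mathfrak v(y)=\frac{2y+i(3\alpha+\beta)}{2y+i(\alpha-\beta)} .
$$
Let $Q_N$ be the Yablonskii–Vorob'ev polynomials, $Q_1=z$, $Q_2=z^3+4$, $Q_3=z^6+20z^3-80$, and so on. The roots of $Q_N$ are simple [10], and exactly $\lceil N/2\rceil$ of them are real [11].

**Theorem 3.** *For every $N\ge1$ there is a family of smooth solutions $(u_0\hat u,v_0\hat v)$, depending on $N-1$ real parameters, in which $\hat u,\hat v$ are ratios of polynomials of degree $n=N(N+1)/2$ in $x$. For fixed $t$,*
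$$
\hat u,\ \hat v=1+\frac{in(\alpha+\beta)}{x}+\mathcal O(x^{-2})\quad\text{as }|x|\to\infty. \tag{1.9}
$$
*Let $z_1,\dots,z_{\lceil N/2\rceil}$ be the real roots of $Q_N$, and let $\ell(t)$ be the real cube root of $\frac38(1-c^2)(\alpha^2-\beta^2)t$. Then, as $t\to\pm\infty$ and uniformly in $x\in\mathbb R$,*
$$
\hat u=\prod_{j=1}^{\lceil N/2\rceil}\mathfrak u\big(x-ct-z_j\ell(t)\big)+\mathcal O(|t|^{-1/3}), \tag{1.10}
$$
*and the same holds for $\hat v$ with $\mathfrak v$ in place of $\mathfrak u$.*

**Remark 3.** The proof of Theorem 1 uses a Miura-type change of variables. This approach to $L^2$ stability goes back to Merle and Vega [12]; see [13] for its Bäcklund version for bright MTM solitons. In Theorem 3 the determinant construction is of a familiar kind, compare [5, 14], and we locate the zeros by the scaling method of Yang and Yang [15]. The contribution of that theorem lies in the regularity and in the unconditional law (1.10).

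Theorems 1, 2 and 3 are proved in Sections 2, 3 and 4. Section 5 lists what remains open.

## 2. Nonlinear stability of the nonzero background

The boost (1.3) maps characteristic rectangles to characteristic rectangles, and it changes $d$ and lengths by bounded factors. We may therefore assume in this section that
$$
\rho_1=\rho>0,\qquad \rho_2=\sigma\rho,\qquad \sigma=\operatorname{sgn}r .
$$
Then $\theta_0=-\omega(\xi+\eta)$ with $\omega=\rho^2-\sigma$.

We call a segment *admissible* if it is parametrized with constant velocity $(\xi',\eta')=(\sigma p,q)$, where $p,q\ge0$ and $p+q=1$. After the boost, the lines $\Gamma_s$ are admissible with fixed $p,q>0$. Indeed, they are spacelike for $\sigma=-1$ and timelike for $\sigma=1$.

### 2.1. A sign-definite conservation law

The following system is the Riccati form of the Lax pair of [2] at one imaginary value of the spectral parameter.

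**Lemma 1.** *Let $(u,v)$ solve (1.1) on a characteristic rectangle or on $\mathbb R^2$. Then*
$$
\chi_\xi=-|v-e^{i\chi}|^2,\qquad \chi_\eta=-|u-e^{i\chi}|^2 \tag{2.1}
$$
*has a real solution with any prescribed value at one point. The functions $U=ue^{-i\chi}$ and $V=ve^{-i\chi}$ satisfy*
$$
U_\xi=iV+i(1-2\operatorname{Re}V)U,\qquad V_\eta=iU+i(1-2\operatorname{Re}U)V, \tag{2.2}
$$
$$
\partial_\xi|U|^2=-\partial_\eta|V|^2=U_\xi-V_\eta=2J,\qquad J:=\operatorname{Im}(U\bar V). \tag{2.3}
$$

*Proof.* Regard $U,V$ as functions of the independent variables $(\xi,\eta,\chi)$, and put
$$
X=\partial_\xi-|V-1|^2\partial_\chi,\qquad Y=\partial_\eta-|U-1|^2\partial_\chi .
$$
By (1.1), $XU=iV-i|V|^2U+i|V-1|^2U$, which is the first right-hand side in (2.2). In the same way, $YV$ is the second one. Hence $X|U|^2=-Y|V|^2=2J$ and
$$
XU-YV=2i(V\operatorname{Re}U-U\operatorname{Re}V)=2J .
$$
It follows that $X|U-1|^2-Y|V-1|^2=4J-4J=0$, that is, $[X,Y]=0$. The Frobenius theorem gives $\chi$. It exists on the whole domain because the right-hand sides of (2.1) are periodic in $\chi$. ∎

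For $r<0$ or $r>1$, and for no other $r\neq0$, there is $\psi_*\in(0,\pi)$ with
$$
2\rho\cos\psi_*=1+\sigma .
$$
Put
$$
U_*=\rho e^{-i\psi_*},\qquad V_*=\sigma U_*,\qquad W^2=|U-U_*|^2+|V-V_*|^2 .
$$
Taking $\vartheta=\chi-\psi_*$ in the definition of $d$ gives $d\le W$.

**Proposition 1.** *The form $\Omega=\sigma|V-V_*|^2d\xi+|U-U_*|^2d\eta$ is closed. On an admissible segment with parameter $s$,*
$$
\min(p,q)\,W^2\,ds\le\Omega\le W^2\,ds. \tag{2.4}
$$

*Proof.* Since $\sigma V_*=U_*$, the identities (2.3) give
$$
\begin{aligned}
\partial_\xi|U-U_*|^2-\sigma\partial_\eta|V-V_*|^2
&=\partial_\xi|U|^2-\sigma\partial_\eta|V|^2-2\operatorname{Re}\big[\bar U_*(U_\xi-V_\eta)\big]\\
&=2J(1+\sigma-2\rho\cos\psi_*)=0 .
\end{aligned}
$$
On an admissible segment, $\Omega=(p|V-V_*|^2+q|U-U_*|^2)\,ds$. ∎

**Remark 4.** By direct substitution, (2.2) is invariant under $(U,V)(x,t)\mapsto(1-\bar U,1-V)(t,x)$. This map takes the constant solution with $U\bar V=r>1$ to one with $U\bar V=1-r<0$. It explains why the two ranges in Theorem 1 differ only by an exchange of space and time.

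### 2.2. Locking of the phase

We next show that $\chi$ follows the phase of the solution along admissible segments, with constants independent of their length.

**Lemma 2.** *For each $K>0$ there exist $\delta_1,C>0$ with the following property. Suppose that on an admissible segment, $0\le s\le L$, there are a real $\theta\in C^1$ and a continuous $\varepsilon\ge0$ with*
$$
|u-\rho e^{i\theta}|+|v-\sigma\rho e^{i\theta}|\le K\varepsilon,\qquad |\theta'-\theta_0'|\le K(\varepsilon+\varepsilon^2). \tag{2.5}
$$
*Let $y=\chi-\theta-\psi_*$ and $E=y(0)^2+\int_0^L\varepsilon^2ds$. If $E\le\delta_1$, then*
$$
\sup_{[0,L]}y^2+\int_0^LW^2ds\le CE .
$$

*Proof.* Put $\psi=\chi-\theta$. By (2.1) and (2.5), up to an error $\mathcal O(\varepsilon+\varepsilon^2)$,
$$
\psi'=\sigma p(\omega-\rho^2-1+2\sigma\rho\cos\psi)+q(\omega-\rho^2-1+2\rho\cos\psi).
$$
Since $\omega-\rho^2-1=-(1+\sigma)$ and $\sigma(1+\sigma)=1+\sigma$, this reads
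$$
y'=2\rho\big[\cos(\psi_*+y)-\cos\psi_*\big]+\mathcal O(\varepsilon+\varepsilon^2).
$$
Let $k=\rho\sin\psi_*>0$. There is $y_0\in(0,1)$, depending only on $r$, such that for $|y|\le y_0$,
$$
(y^2)'\le-2ky^2+C|y|(\varepsilon+\varepsilon^2)\le-ky^2+C\varepsilon^2 .
$$
Integration gives $y(s)^2+k\int_0^sy^2\le CE$ for as long as $|y|\le y_0$. If $\delta_1$ is small, this holds on all of $[0,L]$ by continuity. Finally, $W\le K\varepsilon+2\rho|y|$. ∎

On a characteristic, the equation itself supplies the phase $\theta$.

**Lemma 3.** *Let $\|d\|_{\partial D}$ be sufficiently small. Put $\theta=\arg u$ on the sides of $D$ along which $\xi$ varies, and $\theta=\arg(\sigma v)$ on the other two sides. Then (2.5) holds on each side with $\varepsilon=d$ and with $K$ depending only on $\rho$. At a corner $P$, the two phases differ by at most $Cd(P)$ modulo $2\pi$.*

*Proof.* The definition of $d$ gives
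$$
\big||u|-\rho\big|\le d,\qquad \big||v|-\rho\big|\le d,\qquad |v-\sigma u|\le2d .
$$
Consider a side along which $\xi$ varies. By (1.1),
$$
\partial_\xi|u|^2=2\operatorname{Im}\big[u\,\overline{(v-\sigma u)}\big].
$$
Therefore $|\partial_\xi(|u|-\rho)^2|\le4d^2$ wherever $u\neq0$. Starting from a corner, we obtain $(|u|-\rho)^2\le4\|d\|^2_{\partial D}\le\rho^2/4$ along the whole side.

Thus $\theta=\arg u$ is $C^1$ there, with $|u-\rho e^{i\theta}|\le d$ and $|v-\sigma\rho e^{i\theta}|\le3d$. Moreover,
$$
\theta_\xi=\operatorname{Re}(v/u)-|v|^2=\sigma-\rho^2+\mathcal O(d+d^2).
$$
This is (2.5). The other two sides are treated with $(\sigma v,\eta)$ in place of $(u,\xi)$. The statement about corners follows from $|u|,|v|\ge\rho/2$ and $|v-\sigma u|\le2d$. ∎

### 2.3. Proof of Theorem 1

*Part (a).* Let $O$ be the corner of $D$ at which $\sigma\xi$ and $\eta$ are smallest. The boundary consists of two broken lines from $O$ to the opposite corner, each made of two admissible sides.

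Choose the solution of (2.1) with $\chi(O)=\arg u(O)+\psi_*$. By Lemma 3, we may apply Lemma 2 to the first side of each broken line, with $E\le C\|d\|_{\partial D}^2$. At the next corner, $y$ changes by at most $C\|d\|_{\partial D}$ for a suitable branch of $\theta$. Hence Lemma 2 applies to the second side as well, and
$$
\int_{\partial D}W^2\le C\|d\|^2_{\partial D}.
$$
Since $\Omega$ is closed, its integral over the chord $\Gamma_s\cap D$ equals its integral over an arc of $\partial D$. Now (1.4) follows from (2.4) and $d\le W$.

*Part (b).* The line $\Gamma_0$ is not characteristic, so a local $C^1$ solution exists by iteration along characteristics. The inequalities $|\partial_\xi|u||\le|v|$ and $|\partial_\eta|v||\le|u|$, together with Gronwall's lemma, bound it on every characteristic rectangle $D$ whose diagonal lies on $\Gamma_0$. Hence it extends to $\mathbb R^2$.

Take such a rectangle. Apply Lemma 2 to its diagonal with $\theta=\theta_0$ and $\varepsilon=|(u,v)-(u_0,v_0)|$, choosing $\chi$ so that $y(0)=0$. The integral of $\Omega$ over the diagonal is then at most $C\epsilon^2$.

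The chord $\Gamma_s\cap D$ is part of an admissible broken line with the same end points as the diagonal. Since $\Omega$ is closed and is nonnegative on each piece,
$$
\int_{\Gamma_s\cap D}W^2\le C\epsilon^2 . \tag{2.6}
$$
Next, $|U_*-1|^2=|V_*-1|^2=\omega$. Thus (2.1) gives $|(\chi-\theta_0)'|\le C(W+W^2)$ along $\Gamma_s$. Let $I\subset\Gamma_s\cap D$ be one of the intervals in (1.5), and put $m_I=\int_IW^2\le C\epsilon^2$. The oscillation of $\chi-\theta_0$ on $I$ is at most $Cm_I^{1/2}$. Taking for $\vartheta$ a value of $\chi-\theta_0-\psi_*$ on $I$, we get
$$
\|(u,v)-e^{i\vartheta}(u_0,v_0)\|^2_{L^2(I)}\le Cm_I .
$$
Summing over $I$, using (2.6), and letting $D$ exhaust the plane proves (1.5). ∎

## 3. Rogue waves

For $0<r<1$, a smooth nontrivial rational solution with fast decay is given in [4, 5] and in [8, Theorem 2]. The remaining statements of Theorem 2 follow from Propositions 2, 3 and 4.

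We use the following observation twice. If $d\equiv0$, then $(u,v)=(\rho_1,\rho_2)e^{i\theta}$ with $\theta\in C^1$, and (1.1) forces $\theta-\theta_0$ to be constant.

### 3.1. Nonexistence for $r<0$ and $r>1$

**Proposition 2.** *If $r<0$ or $r>1$, then (1.6) implies $d\equiv0$.*

*Proof.* The region $A_R$ of integration in (1.6) is $\{R/2<\max(|\xi|,|\eta|)<R\}$. Consider the rectangles $D=[-a_1,a_2]\times[-b_1,b_2]$ with $a_j,b_j\in(R/2,R)$. By Fubini's theorem, the mean of $\|d\|_{\partial D}^2$ over these four parameters is at most
$$
C(R^{-1}+R^{-2})\iint_{A_R}d^2\,dx\,dt .
$$
By (1.6), there is a sequence of rectangles that exhausts $\mathbb R^2$ and along which $\|d\|_{\partial D}\to0$. Then (1.4) gives $d=0$ on every line $\Gamma_s$. ∎

### 3.2. Existence for $r=1$

According to [7] (see also [8, Section 3.1]), the functions $u=u_0g/\bar f$ and $v=v_0h/f$ solve (1.1) provided that $f\ne0$ and
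$$
\begin{aligned}
iD_\xi\,g\cdot f&=-\tfrac{\rho_2}{\rho_1}(h\bar f-gf), & iD_\eta\,h\cdot\bar f&=-\tfrac{\rho_1}{\rho_2}(gf-h\bar f),\\
iD_\xi\,f\cdot\bar f&=\rho_2^2(|h|^2-|f|^2), & iD_\eta\,\bar f\cdot f&=\rho_1^2(|g|^2-|f|^2).
\end{aligned} \tag{3.1}
$$
Here $D_\xi\,g\cdot f=g_\xi f-gf_\xi$, and $D_\eta$ is defined in the same way.

**Proposition 3.** *Every background with $r=1$ carries a rogue wave with $d\in L^4(\mathbb R^2)$.*

*Proof.* By (1.3) it suffices to take $\rho_1=\rho_2=1$, so that $u_0=v_0=1$. The functions (1.7) correspond to
$$
f=1+4t^2-4ix,\qquad w=-4+8it,\qquad g=\bar f+w,\qquad h=f+w .
$$
We have
$$
f_\xi=\bar f_\eta=i\bar w,\qquad \bar f_\xi=f_\eta=-iw,\qquad w_\xi=w_\eta=8i,\qquad w+\bar w=-8 .
$$
With these relations, each of the four equations (3.1) reduces to $|w|^2=8(f+\bar f)$, which is true.

With $\Lambda=1+4t^2$, we have $|u-1|^2=|v-1|^2=16\Lambda/(\Lambda^2+16x^2)$. Hence
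$$
\iint_{\mathbb R^2}|u-1|^4\,dx\,dt=32\pi\int_{\mathbb R}\frac{dt}{\Lambda}=16\pi^2 .
$$
The solution is nontrivial because $u(0,0)=-3$. ∎

### 3.3. Absence of fast decay for $r=1$

**Proposition 4.** *There is no fast decaying rogue wave for $r=1$.*

*Proof.* Again let $\rho_1=\rho_2=1$. Suppose that, for some $M>0$,
$$
\varepsilon:=\max(|u-1|,|v-1|)\le\frac{M}{|x|+|t|}.
$$
Equations (2.1) give
$$
2\chi_t=-|u-e^{i\chi}|^2-|v-e^{i\chi}|^2,\qquad 2\chi_x=|u-e^{i\chi}|^2-|v-e^{i\chi}|^2 .
$$
Consequently,
$$
2\chi_t\le-d^2,\qquad |\chi_t|\le(\varepsilon+|\chi|)^2,\qquad |\chi_x|\le2\varepsilon(\varepsilon+|\chi|).
$$
Fix $T>0$ and choose $\chi$ with $\chi=0$ at $(x,t)=(-2MT,0)$.

On the line $x=-2MT$ we have $\varepsilon\le1/(2T)$. The function $y=1/(2T)+|\chi|$ satisfies $|y_t|\le y^2$ there, so $y\le1/T$ for $|t|\le T$.

On the lines $t=\pm T$ we have $\varepsilon\le M/T$. The function $y=M/T+|\chi|$ satisfies $|y_x|\le2My/T$ there. Hence $|\chi(x,\pm T)|\le(M+1)e^{8M^2}/T$ for $|x|\le2MT$.

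For these $x$ we conclude that
$$
\int_{-T}^Td^2\,dt\le2\big[\chi(x,-T)-\chi(x,T)\big]\le\frac{4(M+1)e^{8M^2}}{T}.
$$
Letting $T\to\infty$ gives $d\equiv0$. ∎

## 4. Higher-order algebraic dark solitons

### 4.1. Solutions of the bilinear equations

Define $S_j$ by $\sum_jS_j\lambda^j=\exp\sum_{k\ge1}T_k\lambda^k$. Let $\tau_0=1$, and let $\tau_N$ be the Wronskian of $S_1,S_3,\dots,S_{2N-1}$ with respect to $T_1$. These are the Adler–Moser polynomials [16]. We use the following known facts.

1. The polynomial $\tau_N$ is real and depends only on $T=(T_1,T_3,\dots,T_{2N-1})$. It is homogeneous of weight $n=N(N+1)/2$ when $T_k$ has weight $k$, and the coefficient of $T_1^n$ is nonzero.
2. The polynomial $\tau_N(z,-\frac43,0,\dots,0)$ is a nonzero multiple of $Q_N(z)$ [17].
3. Put $[z]=(z,z^3/3,z^5/5,\dots)$, so that $[-z]=-[z]$. As a KP tau function, $\tau=\tau_N$ satisfies the Fay identity [18], with a sum over cyclic permutations of $s_1,s_2,s_3$:
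$$
\sum_{\rm cyc}(s_0-s_1)(s_2-s_3)\,\tau(T+[s_0]+[s_1])\,\tau(T+[s_2]+[s_3])=0 .
$$

By fact 1, the restriction of $\tau_N$ to a line with $T_1'=1$ is a polynomial of degree exactly $n$. Its leading coefficient is the same for all such lines.

Let $\delta_z=\sum_{k\ge0}z^{2k}\partial_{T_{2k+1}}$, so that $\delta_{-z}=\delta_z$, and let $D_z$ be the corresponding Hirota operator. Differentiate the Fay identity in $s_0$ at $(s_0,s_1,s_2,s_3)=(z,z,p,q)$, and put $P=T+[z]+[q]$. This gives
$$
\begin{aligned}
&D_z\,\tau(P+[p]-[q])\cdot\tau(P)\\
&\qquad=\frac{p-q}{(z-p)(z-q)}\Big[\tau(P+[p]-[z])\,\tau(P+[z]-[q])-\tau(P+[p]-[q])\,\tau(P)\Big].
\end{aligned} \tag{4.1}
$$

Let $a=i\alpha$ and $b=i\beta$, with $\alpha,\beta$ from (1.8), and write
$$
\tau^{j,k}=\tau\big(T+\tfrac j2[a]+\tfrac k2[b]\big).
$$
For real $T$ we have $\overline{\tau^{j,k}}=\tau^{-j,-k}$. Now set
$$
T_{2k+1}=(1-c)(-\alpha^2)^k\xi-(1+c)(-\beta^2)^k\eta+\nu_k, \tag{4.2}
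$$
where $\nu_0=0$ and $\nu_1,\dots,\nu_{N-1}\in\mathbb R$ are free. Then
$$
T_1=x-ct,\qquad \partial_\xi=(1-c)\delta_a,\qquad \partial_\eta=-(1+c)\delta_b .
$$

**Proposition 5.** *The polynomials $f=\tau_N^{1,-1}$, $g=\tau_N^{1,3}$ and $h=\tau_N^{3,1}$ satisfy (3.1).*

*Proof.* Apply (4.1) with $(z,p,q)$ equal to $(a,b,-b)$, $(b,a,-a)$, $(-a,a,b)$ and $(-b,b,a)$. Take for $P$ the argument of $f$, $\bar f$, $\bar f$ and $f$, respectively. We obtain
$$
\begin{aligned}
D_a\,g\cdot f&=\frac{2b}{a^2-b^2}(h\bar f-gf), & D_b\,h\cdot\bar f&=\frac{2a}{b^2-a^2}(gf-h\bar f),\\
D_a\,f\cdot\bar f&=\frac{a-b}{2a(a+b)}(|h|^2-|f|^2), & D_b\,\bar f\cdot f&=\frac{b-a}{2b(a+b)}(|g|^2-|f|^2).
\end{aligned}
$$
Multiply the left column by $i(1-c)=2i\gamma\rho_2^2/m$ and the right column by $-i(1+c)=-2i\rho_1^2/m$. By (1.8), the four coefficients become
$$
\frac{4\gamma\rho_2^2}{(\gamma-1)^2},\qquad \frac{4\gamma\rho_1^2}{(\gamma-1)^2},\qquad \rho_2^2,\qquad \rho_1^2 .
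$$
Since $(\gamma-1)^2=-4\rho_1\rho_2\gamma$, these are the coefficients in (3.1). ∎

### 4.2. Regularity

**Proposition 6.** *Let $\alpha,\beta$ be real and nonzero, with $\alpha^2\ne\beta^2$. Then $\tau_N^{j,k}\ne0$ for $j,k\in\{1,-1\}$, for all $N\ge0$ and all real $T$.*

*Proof.* Write $\tau=\tau_N$ and $\hat\tau=\tau_{N+1}$. We first note the identity
$$
(p-q)\,\hat\tau(P)\,\tau(P-[p]-[q])=p\,\tau(P-[p])\,\hat\tau(P-[q])-q\,\tau(P-[q])\,\hat\tau(P-[p]). \tag{4.3}
$$
To see it, let $\mathcal W(\cdots)$ denote the Wronskian of $S_1,\dots,S_{2N-1}$ followed by the listed functions, and let $e_p=e^{T_1/p}$. The shift $T_k\mapsto T_k-p^k/k$ of all variables acts on each $S_j$ as $1-p\,\partial_{T_1}$. Therefore
$$
\begin{gathered}
\mathcal W(e_p)=p^{-N}e_p\,\tau(P-[p]),\qquad \mathcal W(S_{2N+1},e_p)=p^{-N-1}e_p\,\hat\tau(P-[p]),\\
\mathcal W(e_p,e_q)=(q^{-1}-p^{-1})(pq)^{-N}e_pe_q\,\tau(P-[p]-[q]).
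\end{gathered}
$$
Thus (4.3) is the Plücker relation
$$
\mathcal W(S_{2N+1})\,\mathcal W(e_p,e_q)-\mathcal W(e_p)\,\mathcal W(S_{2N+1},e_q)+\mathcal W(e_q)\,\mathcal W(S_{2N+1},e_p)=0 .
$$
Differentiating (4.3) in $p$ at $p=q$ gives
$$
\hat\tau(P)\,\tau(P-2[q])=\big(\tau\hat\tau+q\,D_q\,\hat\tau\cdot\tau\big)(P-[q]). \tag{4.4}
$$

We now argue by induction. The claim is trivial for $N=0$. Assume it for $N$, and suppose that it fails for $N+1$ at a real point $T^0$. After complex conjugation or the change $\beta\mapsto-\beta$, we may assume that $\hat\tau^{1,-1}=\hat\tau^{-1,1}=0$ at $T^0$. With $(p,q)=(a,b)$, identity (4.3) reads
$$
(a-b)\,\hat\tau^{1,1}\tau^{-1,-1}=a\,\tau^{-1,1}\hat\tau^{1,-1}-b\,\tau^{1,-1}\hat\tau^{-1,1}.
$$
Hence $\hat\tau^{1,1}=0$ at $T^0$ as well.

Use (4.4) with $q=a$ at the argument of $\hat\tau^{1,1}$, and with $q=-a$ at the argument of $\hat\tau^{-1,1}$. Since $\tau^{\pm1,1}\ne0$, these two relations express $\delta_a\hat\tau^{-1,1}$ and $\delta_a\hat\tau^{1,1}$ as linear combinations of $\hat\tau^{-1,1}$ and $\hat\tau^{1,1}$ with continuous coefficients.

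The vector field $\delta_a$ is real. By uniqueness for linear ordinary differential equations, $\hat\tau^{1,1}$ vanishes on the whole real line through $T^0$ with direction $(1,-\alpha^2,\alpha^4,\dots)$. This is impossible, because its restriction to that line is a nonzero polynomial. ∎

### 4.3. Proof of Theorem 3

By Propositions 5 and 6, the functions $\hat u=g/\bar f$ and $\hat v=h/f$ define a smooth solution. For fixed $t$, the polynomials $f,g,h$ have degree $n$ in $x$ and a common leading coefficient. Every monomial of $\tau_N$ other than $T_1^n$ has degree at most $n-2$. Comparing the coefficients of $x^{n-1}$ gives (1.9).

For the long-time behavior, put $y=x-ct$. Then (4.2) becomes
$$
T_{2k+1}=K_ky+L_kt+\nu_k,\qquad L_k=\tfrac12(1-c^2)\big[(-\alpha^2)^k-(-\beta^2)^k\big],
$$
with constants $K_k$. Here $L_1\ne0$, because $c^2\ne1$ and $\gamma^2\ne1$. The definition of $\ell=\ell(t)$ means that $L_1t=-\frac43\ell^3$.

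Let $w=(w_1,w_3,\dots)$ be a fixed complex vector, and substitute $y=\ell z-w_1$. By homogeneity,
$$
\ell^{-n}\tau_N(T+w)=\tau_N\big(z,\,-\tfrac43+\varepsilon_1(z),\,\varepsilon_2(z),\dots\big),
$$
where each $\varepsilon_k$ is affine in $z$ with coefficients of order $\mathcal O(\ell^{-2})$.

The right-hand side is a polynomial of degree $n$ in $z$. Its coefficients differ by $\mathcal O(\ell^{-2})$ from those of a fixed nonzero multiple of $Q_N$. The roots $z_1,\dots,z_n$ of $Q_N$ are simple, so the zeros of $\tau_N(T+w)$ are
$$
y=\ell z_j-w_1+\mathcal O(\ell^{-1}),\qquad 1\le j\le n .
$$
Applying this to $g$ and $\bar f$, we obtain
$$
\hat u=\prod_{j=1}^n\frac{y-\ell z_j+\frac i2(\alpha+3\beta)+\mathcal O(\ell^{-1})}{y-\ell z_j-\frac i2(\alpha-\beta)+\mathcal O(\ell^{-1})},
$$
where the error terms do not depend on $y$.

Let $y$ be real. If $z_j$ is not real, then $|y-\ell z_j|\ge|\ell\operatorname{Im}z_j|$, and the $j$-th factor is $1+\mathcal O(\ell^{-1})$. If $z_j$ is real, the denominator is bounded away from zero because $\alpha\ne\beta$, and the factor is $\mathfrak u(y-\ell z_j)+\mathcal O(\ell^{-1})$. Both estimates are uniform in $y$, and (1.10) follows. The same argument applies to $\hat v=h/f$. ∎

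## 5. Conclusion

The invariant $r=\rho_1\rho_2$ divides the plane waves of the MTM into three classes:

- For $r<0$, they are nonlinearly stable in time.
- For $r>1$, they are nonlinearly stable in space.
- For $0<r\le1$, they carry rogue waves, which can be fast decaying unless $r=1$.

The first two classes carry no rogue waves of any form. They support instead rational solutions that describe the slow scattering of any number of identical algebraic dark solitons.

Three questions are not settled here. We have not classified all rogue waves for $0<r\le1$. We have not shown that the exponent $4$ in the sufficient condition $d\in L^4(\mathbb R^2)$ is optimal for nonexistence. Finally, Theorem 3 treats each of the speeds $c_\pm$ separately and does not cover solutions that combine them.
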